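\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\md}{\operatorname{-mod}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\title[A short proof of abelian localization]{A short proof of abelian localization for cyclotomic Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
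\begin{document}
\begin{abstract}
We give a short proof of Losev's abelian localization theorem for cyclotomic rational Cherednik algebras, based on right exactness of localization and Nakayama's lemma.
\end{abstract}
\maketitle

\section{Introduction}
Let $\mathfrak g$ be a complex semisimple Lie algebra. Beilinson and Bernstein \cite{BB} showed that, for a dominant regular twist, taking global sections identifies twisted $D$-modules on the flag variety with the $\mathfrak g$-modules that have the corresponding central character. The two sides are module categories for quantizations of the Springer resolution and of the nilpotent cone. So the same comparison makes sense for any quantized conical symplectic resolution, and one says that \emph{abelian localization holds} if the global section functor $\Gamma$ is an equivalence.

For the Hilbert scheme of points in the plane, where one gets rational Cherednik algebras of type A, theorems of this kind are due to Gordon and Stafford \cite{GS} and to Kashiwara and Rouquier \cite{KR}. Braden, Proudfoot and Webster \cite{BPW} treated all resolutions for sufficiently positive parameters. McGerty and Nevins \cite{MN,MN_ab} studied derived localization and exactness of $\Gamma$ for Hamiltonian reductions. For the Cherednik algebra $H_p$ of the group $G(\ell,1,n)$, Losev \cite{L} proved that abelian localization holds whenever an order on multipartitions defined by $p$ is compatible with an order defined by the resolution; see also \cite[Theorem 5.4]{survey}. His later paper \cite{Loc} covers many more resolutions by an analysis of translation functors. Its hypothesis is different: the parameter must avoid certain singular hyperplanes.

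Our goal is to give a simpler proof of the theorem of \cite{L}. We start from the same three results as that paper: the derived equivalence of Gordon and Losev, the theorem of Bezrukavnikov and Finkelberg on supports for the Procesi bundle, and Griffeth's order on category $O$. None of them involves a compatibility between $p$ and the resolution. From there, \cite{L} identifies the localized Verma modules with the standard objects of the geometric category $\mathcal O$ of \cite{BLPW}, and uses projective and tilting objects to get an equivalence of categories $\mathcal O$. It then passes to all modules by combining a Morita criterion from \cite{BPW}, Ginzburg's generalized Duflo theorem \cite{Gi}, and restriction functors for modules and for Harish-Chandra bimodules.

We replace these steps by two observations. The first is that the localization functor $\Loc$ kills no simple object $L_p(\lambda)$ of category $O$: the stalk of $\Loc L_p(\lambda)$ at the fixed point labelled by $\lambda$ is the same as for the Verma module. The second is that every nonzero cohomology group of a translation bimodule has a nonzero quotient in category $O$, by Nakayama's lemma over a polynomial ring. If $\Gamma$ were not exact, the derived equivalence would force $\Loc$ to kill such a group, and this contradicts the two observations. In particular, we use neither the geometric category $\mathcal O$, nor primitive ideals, nor restriction functors.

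Several ideas come from earlier work. Localized Verma modules and their relation to the Procesi bundle appear in \cite{BF,VV,L}, and Lemma \ref{Lem:supp} is a form of a flatness statement from \cite{VV,L}. Testing translation bimodules against category $O$ is an idea of \cite{L}. Viewing a bimodule as a finitely generated module over polynomials in $\h^*$ acting on the left and polynomials in $\h$ acting on the right goes back to \cite[Lemma 3.3]{BEG} and \cite{Gi}. Lemma \ref{Lem:Nak} is an analog of Casselman's theorem on the nonvanishing of $\mathfrak n$-coinvariants. Lemma \ref{Lem:Serre} is the usual quantization of Serre's theorems, compare \cite{KR,BPW}. We prove all three lemmas.

Section \ref{S:prelim} fixes notation, lists the results we quote, and states the main theorem together with a corollary giving a necessary and sufficient condition for localization. Section \ref{S:proof} contains the proofs.

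\section{Preliminaries}\label{S:prelim}
\subsection{Resolutions}
Let $W=G(\ell,1,n)$ act on its reflection representation $\h=\C^n$, and put
$$R:=\C[\h\oplus\h^*]=S(\h^*)\otimes S(\h).$$
Fix a generic stability condition $\theta$ for the cyclic quiver with $\ell$ vertices. Let $X$ be the corresponding Nakajima variety with dimension vector $(n,\ldots,n)$ and one-dimensional framing at the vertex $0$. It is a projective symplectic resolution of $(\h\oplus\h^*)/W$. It carries an action of a torus $T=T_1\times T_2$, where $T_1\cong\C^\times$ is conical and $T_2\cong\C^\times$ is Hamiltonian. The subspaces $\h^*,\h\subset R$ have bidegrees $(1,1)$ and $(1,-1)$, respectively.

Both the irreducible $W$-modules and the $T_2$-fixed points $z_\lambda\in X$ are labelled by the $\ell$-multipartitions $\lambda$ of $n$, see \cite{Go}. Our labels are those of \cite{L}. Let $Y\subset X$ be the contracting locus of $T_2$, with the direction chosen so that $Y$ is the preimage of $\h/W$. Thus $Y$ is the zero set of the augmentation ideal of $S(\h)^W$. It is the disjoint union of the cells $Y_\lambda$ contracted to the points $z_\lambda$, and $\dim Y_\lambda=n$ because $T_2$ preserves the symplectic form. The \emph{geometric order} is the partial order generated by the relations $\mu\leqslant^\theta\lambda$ for $z_\mu\in\overline{Y}_\lambda$.

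Let $\Pro$ be the distinguished Procesi bundle on $X$, as in \cite{BF,L}. It is a $T$-equivariant vector bundle without higher self-extensions, with an isomorphism $\operatorname{End}(\Pro)=R\#W$ of bigraded $R^W$-algebras. We have $e\Pro=\mathcal O_X$ for the averaging idempotent $e\in\C W$. Choose primitive idempotents $e_\lambda$ with $\C We_\lambda\cong\lambda$, and set
$$\E:=\mathcal End(\Pro)=\Pro\otimes\Pro^*,\qquad \F_\lambda:=(\Pro^*/\Pro^*\h)e_\lambda.$$
The theorem of Bezrukavnikov and Finkelberg says that
\begin{equation}\label{eq:BF}
z_\lambda\in\Supp\F_\lambda\subset\bigcup_{\mu\leqslant^\theta\lambda}Y_\mu.
\end{equation}
See \cite[Theorem 1.1]{BF}, and \cite[Section 5.2]{survey} for the upper bound in terms of the geometric order. Only the upper bound is quoted in \cite{L}. It implies the rest of \eqref{eq:BF}, see Remark \ref{Rem:diag}.

\subsection{Algebras and sheaves}\label{SS:alg}
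Let $H_p$ be the rational Cherednik algebra of $W$ with parameter $p=(\kappa,h_0,\ldots,h_{\ell-1})$, in the conventions of \cite{GL,L}. It has a triangular decomposition $S(\h^*)\otimes\C W\otimes S(\h)$ and a filtration with $\gr H_p=R\#W$. Its Euler element $h$ satisfies $[h,x]=x$, $[h,y]=-y$, $[h,w]=0$ for $x\in\h^*$, $y\in\h$, $w\in W$. We call the resulting grading the \emph{Euler grading}.

We use the conical topology on $X$, whose open sets are the $T_1$-stable Zariski open sets. Filtrations $F_\bullet$ are ascending, exhaustive, complete and separated. Recall the following constructions from \cite{quant}, \cite[Section 5]{GL} and \cite[Section 5.1]{BPW}. There is a filtered quantization $\A_p$ of $\mathcal O_X$ with $\Gamma(\A_p)=eH_pe$. The bundle $\Pro$ deforms to a right $\A_p$-module $\Pro_p$ with $e\Pro_p=\A_p$. This module gives a Morita equivalence between $\A_p$ and $\Hc_p:=\mathcal End(\Pro_p)$. We have $\gr\Hc_p=\E$, and an isomorphism of filtered algebras $\Gamma(\Hc_p)=H_p$ lifting $\Gamma(\E)=R\#W$.

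Let $\Lc$ be the very ample line bundle on $X$ given by a suitable multiple of $\theta$. Each $\Lc^{-m}$ quantizes to an $\A_p$-$\A_{p'}$-bimodule, where $p'$ is a shift of $p$ depending on $m$. The Morita equivalences turn it into a filtered $\Hc_p$-$\Hc_{p'}$-bimodule $\B_m$, the \emph{translation bimodule}, with
$$\gr\B_m=\E\otimes\Lc^{-m}\quad\text{as an $\E$-bimodule}.$$
These constructions are $T_2$-equivariant, and $T_2$ induces the Euler gradings on $H_p$ and $H_{p'}$. Equivariance includes that $T_2$ preserves the filtrations and acts rationally on $\B_m(U)/F_j\B_m(U)$ for all $j$ and all $T$-stable affine open sets $U$.

\subsection{Categories}
An $\Hc_p$-module is \emph{coherent} if it has a good filtration, that is, one whose associated graded sheaf is coherent. We write $\Hc_p\md$ and $\A_p\md$ for the categories of coherent modules, and $H_p\md$ and $eH_pe\md$ for those of finitely generated modules. We use the basic properties of coherent modules, see \cite[Section 4]{BPW} and \cite{BL}. Kernels and cokernels are coherent, and the filtrations induced on them are good. On an affine open set, coherent modules have no higher cohomology, and taking sections commutes with $\gr$. Hence cohomology is computed by the \v{C}ech complex of a finite affine cover. The support of a coherent module equals that of its associated graded sheaf.

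The category $O_p$ consists of the $H_p$-modules that are finitely generated over $S(\h^*)$ and locally nilpotent over $\h$. By \cite{GGOR}, its objects have finite length, and its simple objects are the heads $L_p(\lambda)$ of the Verma modules $\Delta_p(\lambda)=(H_p/H_p\h)e_\lambda$. Moreover, $[\Delta_p(\lambda):L_p(\lambda)]=1$.

For $\kappa\neq0$, the order $\leqslant^p$ is defined as in \cite{L}. A box $b$ with coordinates $(u,v)$ in the $i$th diagram has content $\operatorname{cont}_p(b)=h_i+\kappa(v-u)$. For a box $b'$ in the $i'$th diagram, write $b<b'$ if $\operatorname{cont}_p(b)-\operatorname{cont}_p(b')$ is a negative element of $\Z+(i-i')/\ell$. Then $\mu\leqslant^p\lambda$ means that there is a bijection $b\mapsto b'$ from the boxes of $\mu$ to those of $\lambda$ with $b\leqslant b'$. All we need about this order is Griffeth's result \cite{Gr}, see also \cite{DG}:
\begin{equation}\label{eq:Gr}
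[\Delta_p(\lambda):L_p(\mu)]\neq0\ \Longrightarrow\ \mu\leqslant^p\lambda.
\end{equation}

\subsection{Derived equivalence}
The functor $\Gamma:\Hc_p\md\to H_p\md$ has the right exact left adjoint $\Loc=\Hc_p\otimes_{H_p}\bullet$. For every $p$ and every generic $\theta$, the derived functors
\begin{equation}\label{eq:der}
R\Gamma:D^b(\Hc_p\md)\rightleftarrows D^b(H_p\md):L\Loc
\end{equation}
are mutually inverse equivalences. This is the quantization, due to Gordon and Losev \cite[Section 5]{GL}, of the derived McKay equivalence of \cite{BK}. See also \cite[Section 1.5]{Loc}.

\subsection{Main result and a corollary}
The following is \cite[Theorem 2.1]{L}.

\begin{Thm}\label{Thm:main}
Let $\kappa\neq0$, and assume that some partial order $\leqslant$ refines both $\leqslant^\theta$ and $\leqslant^p$. Then $\Gamma:\Hc_p\md\rightleftarrows H_p\md:\Loc$ are mutually inverse equivalences. Hence $\Gamma:\A_p\md\to eH_pe\md$ is a quotient functor.
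\end{Thm}

Both functors commute with filtered colimits. So the equivalence extends to one between quasi-coherent $\Hc_p$-modules (unions of coherent submodules) and all $H_p$-modules. The proof also gives a criterion, in which $\kappa=0$ is allowed.

\begin{Cor}\label{Cor:crit}
For any $p$ and any generic $\theta$, the following are equivalent.
\begin{enumerate}
\item $\Gamma:\Hc_p\md\to H_p\md$ is an equivalence.
\item $\Loc L_p(\lambda)\neq0$ for all $\lambda$.
\item $[\Delta_p(\lambda):L_p(\mu)]\neq0$ implies $\mu\leqslant^\theta\lambda$.
\end{enumerate}
\end{Cor}

\section{Proof of the main theorem}\label{S:proof}
\subsection{Localization of simple objects in $O_p$}
We begin with the supports of the localized Verma modules.

\begin{Lem}\label{Lem:supp}
We have $\Supp\Loc\Delta_p(\lambda)=\Supp\F_\lambda$.
\end{Lem}
\begin{proof}
Note that $\Loc\Delta_p(\lambda)=(\Hc_p/\Hc_p\h)e_\lambda$ and $(\E/\E\h)e_\lambda=\Pro\otimes\F_\lambda$. So it suffices to prove $\gr(\Hc_p(U)\h)=\E(U)\h$ for each conical affine open set $U$. The inclusion $\supset$ is clear.

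Let $y_1,\ldots,y_n$ be a basis of $\h$. The commutative algebra $\C[U]\otimes_{S(\h)^W}S(\h)$ is finite over $\C[U]$ and acts on $\E(U)$ from the right. This module is projective over $\C[U]$, hence Cohen--Macaulay of dimension $2n$. The zero locus of $y_1,\ldots,y_n$ is finite over $Y\cap U$, so has dimension at most $n$. Therefore the $y_i$ form a regular sequence on $\E(U)$ along this locus, and their Koszul complex has no higher homology.

Now write a nonzero element $a\in\Hc_p(U)\h$ as $\sum_i a_iy_i$, with all $a_i\in F_j$ and $j$ minimal. Let $\bar a_i$ be the class of $a_i$ in $F_j/F_{j-1}$. Suppose that $\sum_i\bar a_iy_i=0$. Then $\bar a_i=\sum_k\bar b_{ik}y_k$ for a skew-symmetric matrix $(\bar b_{ik})$ with entries of degree $j-1$. Lift it to a skew-symmetric matrix $(b_{ik})$ and replace $a_i$ by $a_i-\sum_kb_{ik}y_k$. This lowers $j$ and does not change $a$, since the $y_i$ commute in $H_p$. That contradicts minimality. So the symbol of $a$ is $\sum_i\bar a_iy_i\in\E(U)\h$.
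\end{proof}

The hypothesis of Theorem \ref{Thm:main} enters only through the next statement.

\begin{Prop}\label{Prop:simple}
Suppose that $\leqslant^\theta$ is refined by a partial order $\leqslant$ such that $[\Delta_p(\lambda):L_p(\mu)]\neq0$ implies $\mu\leqslant\lambda$. Then $\Loc L_p(\lambda)\neq0$ for all $\lambda$.
\end{Prop}
\begin{proof}
Fix $\lambda$, and let $\Phi(N)$ be the stalk of $\Loc N$ at $z_\lambda$. The functor $\Phi$ is right exact. By Lemma \ref{Lem:supp} and \eqref{eq:BF}, we have $\Phi(\Delta_p(\lambda))\neq0$, while $\Phi(\Delta_p(\mu))=0$ unless $\lambda\leqslant^\theta\mu$. Thus, for $\mu<\lambda$, the functor $\Phi$ kills $\Delta_p(\mu)$ and hence its quotient $L_p(\mu)$. The kernel of $\Delta_p(\lambda)\twoheadrightarrow L_p(\lambda)$ has a finite filtration by such $L_p(\mu)$, so $\Phi$ kills it too. Therefore $\Phi(L_p(\lambda))=\Phi(\Delta_p(\lambda))\neq0$.
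\end{proof}

\subsection{Bimodules}
We make any $H_p$-$H_{p'}$-bimodule into a module over $R=S(\h^*)\otimes S(\h)$ by the rule $(f\otimes g)b=fbg$. Gradings on bimodules are assumed compatible with the Euler gradings.

\begin{Lem}\label{Lem:Nak}
Let $B$ be a nonzero graded $H_p$-$H_{p'}$-bimodule that is finitely generated over $R$. Then $B/B\h$ is a nonzero object of $O_p$.
\end{Lem}
\begin{proof}
The $H_p$-module $B/B\h$ is graded and finitely generated over $S(\h^*)$. So its grading is bounded below and $\h$ acts locally nilpotently. Thus it lies in $O_p$.

Let $h,h'$ be the Euler elements of $H_p,H_{p'}$, and define an operator $D$ on $B$ by $D(b)=hb+bh'$. For $x\in\h^*$ and $y\in\h$ we have
$$D(xb)=xD(b)+xb,\qquad D(by)=D(b)y+by.$$
So $[D,r]=d\cdot r$ as operators on $B$ whenever $r\in R$ is a homogeneous polynomial of total degree $d$. It follows that the annihilator of $B$ in $R$ is stable under the degree derivation, hence is homogeneous. Being proper, it lies in the maximal ideal $R_+$ of the origin. By Nakayama's lemma, $B\neq R_+B=\h^*B+B\h$.
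\end{proof}

We will apply this to the cohomology of the translation bimodules.

\begin{Lem}\label{Lem:Serre}
The bimodules $\B_m$ have the following properties.
\begin{enumerate}
\item Every coherent $\Hc_p$-module $\M$ is a quotient of $\B_m^{\oplus r}$ for some $m,r$.
\item Each $H^k(X,\B_m)$ is a graded $H_p$-$H_{p'}$-bimodule, finitely generated over $R$.
\end{enumerate}
\end{Lem}
\begin{proof}
Cover $X$ by finitely many affine open sets that are nonvanishing loci of $T$-semiinvariant sections of $\Lc$. On each of them $\B_m$ is a free filtered left $\Hc_p$-module of rank one. We form \v{C}ech complexes with respect to this cover. For any complete filtered complex $C$, successive approximation gives
\begin{equation}\label{eq:approx}
H^k(\gr_iC)=0\text{ for all }i\leqslant j\ \Longrightarrow\ H^k(F_jC)=0.
\end{equation}

(1) Choose a good filtration on $\M$. The filtered sheaf $\mathcal Hom_{\Hc_p}(\B_m,\M)$ is locally isomorphic to $\M$ up to a shift, and its associated graded sheaf is $\gr\M\otimes\Lc^m$. By Serre's theorems, for $m\gg0$ the latter has no $H^1$ and is generated by finitely many homogeneous global sections. These sections lift, by \eqref{eq:approx} with $k=1$. The lifts define a map $\B_m^{\oplus r}\to\M$. It is surjective on associated graded sheaves, hence surjective by completeness.

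(2) Let $C$ be the \v{C}ech complex of $\B_m$. Then $H^*(\gr C)=H^*(X,\E\otimes\Lc^{-m})$. The subalgebra $S(\h^*)^W\otimes S(\h)^W\subset R$ acts on this space through multiplication by functions on $X$. Since $X$ is proper over $\h/W\times\h^*/W$, the space is finitely generated over that subalgebra, and so over $R$. In particular, its $T_1$-grading is bounded below. By \eqref{eq:approx}, $F_jC$ is acyclic for some $j$, so
$$H^k(X,\B_m)=H^k(C/F_jC).$$
The torus $T_2$ acts rationally on the right-hand side, which gives the grading. The induced filtration on $H^k(X,\B_m)$ is bounded below, and its associated graded $R$-module is a subquotient of $H^k(\gr C)$. This gives finite generation.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}}\label{SS:proof}
By \eqref{eq:Gr} and Proposition \ref{Prop:simple}, we have $\Loc L_p(\lambda)\neq0$ for all $\lambda$. From here on we use nothing else about $p$ and $\theta$.

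Let $k\geqslant0$ be the largest integer such that $H^k(X,\bullet)$ is nonzero on $\Hc_p\md$. It exists because $X$ has a finite affine cover. The functor $H^k(X,\bullet)$ is right exact, so Lemma \ref{Lem:Serre}(1) shows that $B:=H^k(X,\B_m)$ is nonzero for some $m$. By Lemmas \ref{Lem:Serre}(2) and \ref{Lem:Nak}, the left $H_p$-module $B$ has a nonzero quotient in $O_p$. So it surjects onto some $L_p(\lambda)$, and therefore $\Loc B\neq0$.

On the other hand, $B$ is the top cohomology of $R\Gamma(\B_m)$. Since $\Loc$ is right exact, $\Loc B$ is the $k$th cohomology sheaf of $L\Loc(R\Gamma(\B_m))$. By \eqref{eq:der}, this complex is $\B_m$, placed in degree $0$. We conclude that $k=0$, that is, $\Gamma$ is exact.

Now take cohomology in degree $0$ in the adjunction isomorphisms
$$L\Loc(R\Gamma(\M))\xrightarrow{\sim}\M,\qquad N\xrightarrow{\sim}R\Gamma(L\Loc N).$$
As $\Gamma$ is exact, we get $\Loc\Gamma(\M)\xrightarrow{\sim}\M$ and $N\xrightarrow{\sim}\Gamma(\Loc N)$ for all $\M\in\Hc_p\md$ and $N\in H_p\md$.

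Finally, since $e\Pro_p=\A_p$, the global section functor for $\A_p$ is the composition of the equivalence $\Gamma(\Pro_p\otimes_{\A_p}\bullet)$ with the quotient functor $N\mapsto eN$. \qed

\subsection{Proof of Corollary \ref{Cor:crit}}
Proposition \ref{Prop:simple} gives (3)$\Rightarrow$(2), and Section \ref{SS:proof} gives (2)$\Rightarrow$(1). Assume (1), so that $\Loc$ is exact. Let $a_{\lambda\mu}$ and $b_{\lambda\mu}$ be the multiplicities of $\overline{Y}_\mu$ in the characteristic cycles of $\Loc\Delta_p(\lambda)$ and $\Loc L_p(\lambda)$, respectively. These are nonnegative integers, and additivity of multiplicities gives
\begin{equation}\label{eq:mult}
a_{\lambda\mu}=\sum_\nu[\Delta_p(\lambda):L_p(\nu)]\,b_{\nu\mu}.
\end{equation}
By Lemma \ref{Lem:supp} and \eqref{eq:BF}, $a_{\lambda\mu}=0$ unless $\mu\leqslant^\theta\lambda$. The regular sequence in the proof of that lemma shows that $\Supp\F_\lambda$ has pure dimension $n$. A component through $z_\lambda$ is thus some $\overline{Y}_\mu$ with $\lambda\leqslant^\theta\mu\leqslant^\theta\lambda$, so $a_{\lambda\lambda}>0$. Hence $(a_{\lambda\mu})$ is invertible, and so is $(b_{\lambda\mu})$, by \eqref{eq:mult}. The latter matrix is triangular because $b_{\lambda\mu}\leqslant a_{\lambda\mu}$, so all $b_{\mu\mu}$ are positive. If $[\Delta_p(\lambda):L_p(\mu)]\neq0$, then \eqref{eq:mult} gives $a_{\lambda\mu}>0$, and so $\mu\leqslant^\theta\lambda$. \qed

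\begin{Rem}\label{Rem:diag}
We check that the upper bound in \eqref{eq:BF} implies $z_\lambda\in\Supp\F_\lambda$, so that we need no more from \cite{BF} than \cite{L} does. Let $\mathbb K$ be the fraction field of the character ring of $T$, and let $K$ be the $T$-equivariant Grothendieck group of $X$ with scalars extended to $\mathbb K$. By the McKay equivalence \cite{BK}, the classes $[\Pro^*e_\lambda]$ span $K$. The Koszul resolution gives
$$[\F_\lambda]=\sum_i(-q)^i[\Pro^*\otimes_{\C W}(\Lambda^i\h\otimes\lambda)],$$
where $q$ is the character of $T$ on $\h\subset R$. The transition matrix is the identity at $q=0$, so the classes $[\F_\lambda]$ also span $K$. Derived restriction to the fixed points maps $K$ onto $\bigoplus_\mu\mathbb K$, as skyscraper sheaves show. So the square matrix $([\F_\lambda]|_{z_\mu})$ is invertible. It is triangular by the upper bound, and hence its diagonal entries are nonzero.
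\end{Rem}

\end{document}
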